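# D=10 super-Yang–Mills with linear and non-linear supersymmetry to all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the symmetrised-trace correction of order $\alpha'^2$ to $D=10$, $U(N)$ super-Yang–Mills theory can be continued to all orders in $\alpha'$, as a local single-trace action with sixteen linear and sixteen non-linear supersymmetries. No derivative or fermion terms are neglected. The continuation is never obstructed, and we determine the freedom left at each order. For charge-conjugation invariant single-trace theories, linear supersymmetry implies the non-linear one through order $\alpha'^5$. At order $\alpha'^6$ there is an invariant of the linear supersymmetry that is incompatible with the non-linear one.

## 1. Introduction

A single D9-brane is described by a Born–Infeld action with thirty-two supersymmetries, half of them spontaneously broken [3]. String theory leads one to expect the same symmetry for $N$ coincident branes. The non-abelian action is much harder to find, because derivative terms cannot be separated from commutator terms.

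Cederwall, Nilsson and Tsimpis [1,2], extending earlier work [4], found the general supersymmetric correction of order $\alpha'^2$,

$$
\mathcal L^{(2)}\propto M_{ABCD}\Big(F^A_{ab}F^{B\,bc}F^C_{cd}F^{D\,da}-\tfrac14F^A_{ab}F^{B\,ab}F^C_{cd}F^{D\,cd}\Big)+\text{fermions},\tag{1.1}
$$

with $M$ totally symmetric. For $U(N)$, with $M$ the symmetrised trace, they showed that the shift of the gaugino is deformed into a second supersymmetry. They asked how this symmetry continues to higher orders, and whether it then constrains the action more than linear supersymmetry does.

The order $\alpha'^3$ was obtained in refs. [5,6], where the second supersymmetry holds trivially. At order $\alpha'^4$ the bosonic terms are known [5], and linear supersymmetry was established in ref. [7]. Movshev and Schwarz [8] classified the single-trace invariants of the linear supersymmetry and sketched their continuation to all orders, explicitly leaving the gaugino shift aside. Chang, Lin, Wang and Yin [9] gave an all-order construction in pure spinor superspace, again for sixteen supersymmetries.

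Actions with thirty-two supersymmetries are known when the Chan–Paton variables are treated classically [10], and for D0-branes with the centre of mass split off [11]. We know of no all-order result for the $U(N)$ field theory. We prove three statements about it.

**Theorem 1.** *The action (1.1), with $M$ the symmetrised trace, extends to a formal power series in $\alpha'$. Its terms are local, Lorentz and gauge invariant single traces with coefficients independent of $N$. It is invariant under a local transformation $R$, linear in two commuting spinors $\lambda,\eta$, such that modulo field equations*

$$
R^2A_a=w^bF_{ba}-D_a\Lambda+\lambda\gamma_a\eta,\qquad R^2\chi=w^aD_a\chi+[\Lambda,\chi],\tag{1.2}
$$

*where $w^a=\lambda\gamma^a\lambda+g\alpha'^2\,\eta\gamma^a\eta$, $g\neq0$, and $\Lambda$ is gauge covariant. More generally, for any $g$, every finite-order solution of the master equation (2.4) extends to all orders.*

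The term $\lambda\gamma_a\eta$ is a $U(1)$ gauge transformation, so (1.2) is the $\mathcal N=(2,0)$ algebra of ref. [1].

Let $T$ be the algebra of covariant matrix polynomials, taken modulo the undeformed field equations. Let $T_0\subset T$ be the subalgebra invariant under $\chi\to\chi+\eta$. Let $d_k$ be the number of Lorentz scalars of dimension $k$ in $T_0/D_\alpha T_0$, where $D_\alpha$ is the spinor derivative.

**Theorem 2.** *Given $g$ and the lower orders, the freedom at order $\alpha'^n$, modulo redefinitions, has dimension*

$$
h_1=0,\qquad h_n=d_{2n-4}+1\quad(n=3,5),\qquad h_n=d_{2n-4}-1\quad\text{otherwise}.\tag{1.3}
$$

*In particular $h_2=h_4=0$ and $h_3=1$.*

**Theorem 3.** *Every charge-conjugation invariant solution with only linear supersymmetry ($\eta=0$) agrees through order $\alpha'^5$ with the $\eta=0$ part of a full solution, for some $g$. At order $\alpha'^6$ one can add a linearly supersymmetric term that no correction of that order makes compatible with the second supersymmetry.*

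Section 2 sets up the master equation. Section 3 relates its obstructions to spinorial cohomology [2] with coefficients in $T_0$, and section 4 computes this cohomology. The use of Koszul duality and of bundles over pure spinor space follows refs. [8,9]. Sections 5 and 6 prove the theorems, and section 7 contains some comments.

## 2. The master equation

We treat $X_a=\partial_a+A_a$ as a non-commuting letter, as in the matrix model [12], and use antifields and constant ghosts [13].

| | $X_a$ | $\chi^\alpha$ | $\chi^*_\alpha$ | $X^{*a}$ | $c^*$ | $\lambda^\alpha$ | $\eta^\alpha$ | $\kappa_a$ |
|---|---|---|---|---|---|---|---|---|
| parity | even | odd | even | odd | even | even | even | odd |
| degree | 0 | 0 | −1 | −1 | −2 | 1 | 1 | 1 |
| dimension | 1 | 3/2 | 5/2 | 3 | 4 | −1/2 | 3/2 | 1 |

The first five are the *letters* and generate a free associative algebra. The last three are the *ghosts* and generate a free supercommutative algebra $\mathcal C$. Let $\mathcal A$ be the tensor product of the two. Dimension plus degree is positive on every generator, so each space of fixed degree and dimension is finite-dimensional. All filtration arguments below therefore terminate.

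The single traces form $\mathcal N'=\mathcal A/[\mathcal A,\mathcal A]$, and we put $\mathcal N=\mathcal N'/\mathcal C\,\mathrm{tr}\,1$. For even $G$ and $\phi=X,\chi$, the antibracket is given by $(G,\phi)=\partial G/\partial\phi^*$ and $(G,\phi^*)=\partial G/\partial\phi$, with left derivatives. For $\mathfrak{gl}(N)$ matrices it takes single traces to single traces, independently of $N$. Define also the odd derivation

$$
\delta c^*=[X_a,X^{*a}]-[\chi^\alpha,\chi^*_\alpha],\qquad\delta\kappa_a=-\lambda\gamma_a\eta,\tag{2.1}
$$

which vanishes on the other generators. Then $\mathcal N$ is a differential graded Lie algebra. It is the single-trace part of the usual Batalin–Vilkovisky algebra that does not contain the gauge ghost.

Write $F_{ab}=[X_a,X_b]$ and $D_a=[X_a,\cdot\,]$, and let $K^a$ be the derivation that shifts $X_a$ by the unit. An element of $\mathcal A$ is *covariant* if all $K^a$ annihilate it. By the Poincaré–Birkhoff–Witt (PBW) theorem, these are the polynomials in $F$, $\chi$, the antifields and their covariant derivatives. We also call their traces covariant.

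Put $v^a=\lambda\gamma^a\lambda$, $h=v^aX_a$ and $\Pi^{\alpha\beta}=\frac12v_a\gamma^{a\,\alpha\beta}-\lambda^\alpha\lambda^\beta$. The undeformed theory is

$$
\Sigma_0=\mathrm{tr}\Big[\tfrac14F_{ab}F^{ab}+\tfrac12\chi\gamma^aD_a\chi+X^{*a}(\kappa_a+\lambda\gamma_a\chi)+\chi^*(\eta-\tfrac12F_{ab}\gamma^{ab}\lambda)+\tfrac12\chi^*\Pi\chi^*+c^*h\Big].\tag{2.2}
$$

We look for

$$
\Sigma=\Sigma_0+g\alpha'^2(\eta\gamma^a\eta)\,\mathrm{tr}\,c^*X_a+\sum_{n\ge1}\alpha'^n\Sigma_n,\tag{2.3}
$$

where $\Sigma_n$ is a covariant, $\kappa$-independent Lorentz scalar of degree 0 and dimension $2n+4$, satisfying

$$
\delta\Sigma+\tfrac12(\Sigma,\Sigma)=\kappa_aw^a\,\mathrm{tr}\,c^*.\tag{2.4}
$$

The right-hand side is central. It is $\delta$-closed by the Fierz identity $\gamma^a_{(\alpha\beta}\gamma_{a\,\gamma)\delta}=0$.

At order zero, (2.4) expresses the usual invariance and on-shell closure. The derivation $s=\delta+(\Sigma_0,\cdot\,)$ acts by (2.1) and

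$$
\begin{aligned}
sX_a&=\kappa_a+\lambda\gamma_a\chi,\\
s\chi&=\eta-\tfrac12F_{ab}\gamma^{ab}\lambda+\Pi\chi^*,\\
s\chi^*&=\gamma^aD_a\chi-\gamma^a\lambda X^*_a,\\
sX^*_a&=D^bF_{ab}-\chi\gamma_a\chi-D^b\chi^*\gamma_{ab}\lambda+v_ac^*.
\end{aligned}\tag{2.5}
$$

The Fierz identity gives $(\gamma^a\lambda)_\alpha(\gamma_a\lambda)_\beta=-\frac12v_a\gamma^a_{\alpha\beta}$ and $\Pi\gamma_a\lambda=0$, and one finds

$$
s^2=[h,\cdot\,],\qquad sh=v^a\kappa_a.\tag{2.6}
$$

So $s$ is a differential on $\mathcal N'$ and $\mathcal N$.

To recover a field theory from a solution, expand it as

$$
\Sigma=I+\mathrm{tr}\big[X^{*a}(\kappa_a+RX_a)+\chi^*R\chi+c^*(w^aX_a+\Lambda)\big]+\dots,
$$

where the omitted terms contain at least two antifields. Since $I$, $RX$, $R\chi$ and $\Lambda$ are covariant, they become local expressions when $X_a=\partial_a+A_a$.

Under this substitution the cyclic derivatives of a covariant trace become its Euler–Lagrange derivatives. A covariant trace that vanishes in $\mathcal N$ is therefore a total derivative. The antifield-independent part of (2.4) thus says that $\int d^{10}x\,I$ is invariant under $R$. The part linear in $X^*$ and $\chi^*$ is (1.2).

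## 3. Reduction to spinorial cohomology

Let $\Omega$ be spanned by the cyclic one-forms $\mathrm{tr}(a\,dy)$, with $a\in\mathcal A$ and $y$ a letter. We take $d$ to be even and $\mathcal C$-linear, and set $b\,\mathrm{tr}(a\,dy)=[a,y]$. The sequence

$$
0\to\mathcal N\xrightarrow{\,d\,}\Omega\xrightarrow{\,b\,}\mathcal A\to\mathcal N'\to0\tag{3.1}
$$

is exact [14]. Indeed, on words of a given length, $d$ is the sum over cyclic permutations and $b$ is one minus their generator.

We need one more grading. By PBW, the free associative algebra is the direct sum of the symmetric powers of the free Lie superalgebra on the letters. Let $j$ be the order of the symmetric power plus the number of $\eta$'s and $\kappa$'s. On $\Omega$, let it be the $j$ of the coefficient $a$. Then $s$ and $b$ preserve $j$, while $d$ lowers it by one.

### 3.1. Gauge covariance

Let $k=\kappa_aK^a$. It is the only part of $s$ that raises the number of $\kappa$'s.

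**Lemma 1.** *Modulo covariant $\kappa$-independent elements, the cohomology of $k$ on $\mathcal N$ is represented by words in the letters $X$ alone, of odd length at most 11.*

*Proof.* By PBW, $\mathcal A$ is the tensor product of its covariant part with the symmetric polynomials in $X$, on which $k$ is the de Rham differential. So the $k$-cohomology of $\mathcal A$ and of $\Omega$ consists of covariant $\kappa$-independent elements. With $m$ counting $\kappa$'s, (3.1) gives

$$
H^m(\mathcal N',k)/\{\text{covariant classes}\}\cong H^{m+2}(\mathcal N,k).
$$

This map trades two $X$'s for two $\kappa$'s and preserves the number of other letters.

The cohomologies of $\mathcal N$ and $\mathcal N'$ agree on words that contain another letter or at least two $X$'s, so the map can be iterated. A non-zero class must end as a word consisting of one $X$, multiplied by at most ten $\kappa$'s. ∎

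From now on, cohomology refers to Lorentz scalars unless a bundle is displayed. The lemma has two consequences.

**(a)** *Let $Z\in\mathcal N$ be a scalar of degree $0$ or $-1$, with $sZ$ independent of $\kappa$. Up to an $s$-exact term, $Z$ is covariant and $\kappa$-independent.*

The part of $Z$ with the largest number $m$ of $\kappa$'s is $k$-closed. If $m>0$, it contains antifields, for reasons of degree, and so equals $kZ'$. Subtracting $sZ'$ lowers $m$. When $m=0$ the lemma shows that $Z$ is covariant, since a scalar made of $X$'s alone has even length.

**(b)** *Put $x=\text{dimension}+\frac12\text{degree}-j$. Then $H(\mathcal N,s)$ vanishes for $j>2x+11$.*

The generators $X$ and $\lambda$ have $x=0$. Each $\eta$, each $\kappa$ and each Lie monomial other than $X$ has $j=1$ and $x\ge\frac12$. So the $k$-cohomology vanishes in this range, and the subtraction just described removes any $s$-cocycle.

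### 3.2. An exact sequence

Let $\mathcal S=\mathbb C[\lambda]/(v)$ be the pure spinor ring. We use three known results.

1. $\mathcal S$ is Koszul. Its dual is the enveloping algebra of $L=\bigoplus_{m\ge1}L_m$, generated by $D_\alpha$ with $\{D_\alpha,D_\beta\}=2\gamma^a_{\alpha\beta}X_a$. The ideal $L_{\ge2}$ is the Lie superalgebra generated by $X,\chi$ with the field equations as relations, and $D_\alpha$ acts on it by supersymmetry (ref. [8], section 2.1).

2. With the ghosts set to zero, $(\mathcal A,s)$ is a resolution of $U(L_{\ge2})$ (ref. [15], Theorem 1).

3. The minimal free resolution of $\mathcal S$ over $\mathbb C[\lambda]$ is (ref. [16], section 5)

$$
0\to\mathbf1\xrightarrow{v}\mathbf{10}\xrightarrow{\gamma\lambda}\mathbf{16}\xrightarrow{\Pi}\overline{\mathbf{16}}\xrightarrow{\gamma\lambda}\mathbf{10}\xrightarrow{v}\mathbf1 .\tag{3.2}
$$

Elements of $L_m$ have dimension $m/2$. By PBW, $T=U(L_{\ge3})$ and $T_0=U(L_{\ge4})$. For $M=T$ or $T_0$, the spinorial cohomology $H^i(M)$ is that of $\lambda^\alpha D_\alpha$ on $\mathcal S\otimes M$. We write $\Delta$ for its total dimension, including that of $\lambda$.

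**Lemma 2.** *There is a long exact sequence*

$$
H^{i+1}(\mathcal N)\to H^{i+3}(T_0)\to H^i(\mathcal N')\to H^{i+2}(\mathcal N)\to H^{i+4}(T_0),\tag{3.3}
$$

*with $\mathcal N$ and $\mathcal N'$ taken in dimension $\Delta+4$. The second map preserves $j$ and the third raises it by one. At $\eta=0$ the same holds with $T$ in place of $T_0$, and setting $\eta=0$ corresponds to the inclusion $T_0\subset T$.*

*Proof.* Let $e(a)=\mathrm{tr}(a\,dh)$, and let $s$ act on $\Omega$ so that it commutes with $d$. By (2.6), $s$ commutes with $b$ and $e$. Moreover $s^2=-be$ on $\mathcal A$ and $s^2=-eb$ on $\Omega$. Hence

$$
(a,\omega)\mapsto(sa+b\omega,\;e(a)-s\omega)
$$

is a differential on $\mathcal H=\mathcal A\oplus\Omega$, where the degree of $\Omega$ is lowered by one.

The subspace $d\mathcal N$ is a subcomplex. By (3.1), the quotient maps onto $\mathcal N'$, and $b^{-1}$ is a contracting homotopy on the kernel. This gives (3.3) with $H^i(\mathcal H)$ in place of $H^{i+3}(T_0)$.

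Next map $\mathcal H$ to $(\mathcal A/v\mathcal A,s)$ by taking the coefficient of $dc^*$. By (2.5) this is a chain map up to sign. It raises the degree by 3 and lowers the dimension by 4.

Filter both complexes by the dimension plus half the degree of the coefficient in $\mathcal A$. Multiplication by $\lambda$ preserves this number. Applying $s$ to the coefficient, or adding a letter to it, raises the number. The leading differential on $\mathcal H$ therefore comes from $e$ and from the terms of (2.5) that are linear in the letters. On the basis $1,dX,d\chi,d\chi^*,dX^*,dc^*$ it is the complex (3.2), up to signs. So the map is a quasi-isomorphism.

By result 2, $\mathcal A/v\mathcal A$ is quasi-isomorphic to $\mathcal S\otimes U(L_{\ge2})[\eta,\kappa]$. In a PBW basis the terms $\kappa\,\partial/\partial X$ and $\eta\,\partial/\partial\chi$ are de Rham differentials. Removing the highest powers of $\kappa$ as in (a) reduces the complex to $\mathcal S\otimes T[\eta]$. Doing the same for $\eta$ reduces it to $\mathcal S\otimes T_0$. At $\eta=0$ this last step is omitted. ∎

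## 4. The spinorial cohomology

Let $\mathcal P$ be the ten-dimensional projective space of pure spinors. The bundle $\mathcal O(p)$ has $H^0=\mathcal S_p$ for $p\ge0$ and $H^{10}=\mathcal S_{-8-p}^*$ for $p\le-8$, and no other cohomology.

Let $\mathbb H^i(M)$ be the hypercohomology of $\bigoplus_{p\in\mathbb Z}\mathcal O(p)\otimes M$ with differential $\lambda^\alpha D_\alpha$. Its spectral sequence has two rows, and the upper one ends in total degree 2. Therefore $H^i(M)=\mathbb H^i(M)$ for $i\ge4$, and

$$
\mathbb H^2(M)\to\mathcal D_{\Delta-4}(M)\to H^3(M)\to\mathbb H^3(M)\to0\tag{4.1}
$$

is exact. Here $\mathcal D_k(M)$ denotes the scalars of dimension $k$ in $M/D_\alpha M$.

**Lemma 3.** *Each of the following entries $(i,j,\Delta)$ contributes one scalar class, and there are no others:*

$$
\begin{aligned}
\mathbb H(T_0):&\quad(0,0,0),\ \ (2,l,2l+4)\text{ for }l\ge0,\ \ (3,2,6),\ \ (5,5,10);\\
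\mathbb H(T):&\quad(0,0,0),\ \ (2,0,4),\ \ (2,3,4),\ \ (3,2,6),\ \ (3,5,6),\ \ (5,5,10).
\end{aligned}
$$

*The inclusion $T_0\subset T$ is an isomorphism on the entries $(3,2,6)$ and $(5,5,10)$.*

*Proof.* By Koszulness, the Chevalley–Eilenberg algebra of $L$ is a free resolution of $\mathcal S$. Thus $(L,[\lambda D,\cdot\,])$ is the tangent complex of the pure spinor cone at $\lambda$. The cone is smooth at $\lambda\ne0$, so this complex is exact except at $L_1$.

It follows that the cohomology of $L_{\ge3}$ is the rank 5 bundle $\mathcal W\subset L_3$ spanned by $\lambda\gamma_a\chi$. That of $L_{\ge4}$ is the rank 11 bundle $\mathcal E\subset L_4$ spanned by the components of $F_{ab}\gamma^{ab}\lambda$.

Taking symmetric powers gives two descriptions of $\mathbb H(T_0)$. The first is

$$
\mathbb H^i(T_0)_{j,\Delta}=H^{i-r}\big(\mathcal P,\mathrm{Sym}^j\mathcal E\otimes\mathcal O(r)\big)^{\mathrm{Spin}(10)},\qquad r=4j-2\Delta.\tag{4.2}
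$$

The second uses the equivalent complex $T[\eta]$. This reduces to the subcomplex with terms $\Lambda^a\mathcal W\otimes\mathcal O(p)\otimes\mathbb C[\eta]_b$ and differential $\lambda\gamma_c\chi\mapsto\lambda\gamma_c\eta$. The group $H^q$ of such a term has

$$
i=p+b+q,\qquad j=a+b,\qquad\Delta=\tfrac12(3j-p).
$$

The terms with $b=0$ give $\mathbb H(T)$.

The bundle $\Lambda^a\mathcal W\otimes\mathcal O(p)$ is irreducible, with weight $(1^a,0^{5-a})+y(1^5)$, where $y=(p-a)/2$. Adding $\rho=(4,3,2,1,0)$ gives the six numbers $y,\dots,y+5$ with $y+5-a$ omitted.

By Bott's theorem [17] there is cohomology only if the five remaining numbers have distinct absolute values. It then lies in the degree $q$ that counts pairs with negative sum. Its highest weight plus $\rho$ is obtained by a permutation and an even number of sign changes.

The components of $\mathbb C[\eta]_b$ occur once each and have highest weights

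$$
(m+\tfrac l2,\tfrac l2,\tfrac l2,\tfrac l2,\tfrac l2),\qquad 2m+l=b.\tag{4.3}
$$

Dualising reverses the last sign. A scalar therefore occurs exactly when the five absolute values are $\frac l2+\{0,1,2,3,4+m\}$, with an odd number of negative entries if $l>0$. There are three cases.

- If no entry is negative, then $l=0$ and $m\le1$. These are rows 1–3 below.
- If no entry is positive, then $m\le1$ and $l$ is arbitrary. These are rows 7–9.
- If both signs occur, the six numbers can contain only one pair $\pm t$. They must start at $-1$ or $-\frac12$, or end at $1$ or $\frac12$. The first three options are rows 4–6. The last has four negative entries and $l=1$, and is excluded.

| row | $a$ | $b$ | $p$ | $q$ | $i$ | $j$ | $\Delta$ |
|---|---|---|---|---|---|---|---|
| 1 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| 2 | 5 | 0 | 3 | 0 | 3 | 5 | 6 |
| 3 | 1 | 2 | 1 | 0 | 3 | 3 | 4 |
| 4 | 3 | 0 | 1 | 1 | 2 | 3 | 4 |
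| 5 | 4 | 1 | 3 | 0 | 4 | 5 | 6 |
| 6 | 2 | 0 | −6 | 9 | 3 | 2 | 6 |
| 7 | 0 | $l$ | $-l-8$ | 10 | 2 | $l$ | $2l+4$ |
| 8 | 5 | $l$ | $-l-5$ | 10 | 5 | $l+5$ | $2l+10$ |
| 9 | 4 | $l+2$ | $-l-6$ | 10 | 6 | $l+6$ | $2l+12$ |

The entries with $b=0$ give the list for $T$. For $T_0$, rows 2–5 have $i<4j-2\Delta$ and do not survive, by (4.2).

The first differential maps row 8 at $l+1$ to row 9 at $l$. To see that it is non-zero, apply Serre duality and let $\zeta_\alpha$ be the variable dual to $\eta^\alpha$. Since $\Lambda^5\mathcal W=\mathcal O(-3)$, the scalars dual to rows 8 and 9 are $(\lambda\zeta)^{l+1}$ and $(\lambda\zeta)^l(\zeta\gamma^c\zeta)\,\lambda\gamma_c\chi$. The transposed differential sends the second to

$$
\Big(\lambda\gamma_c\frac{\partial}{\partial\zeta}\Big)\big[(\lambda\zeta)^l\,\zeta\gamma^c\zeta\big]=20\,(\lambda\zeta)^{l+1}.
$$

So these entries cancel in pairs. Rows 1, 6 and 7, and row 8 at $l=0$, are alone at their values of $(j,\Delta)$ and survive. The last assertion of the lemma holds because both classes have $b=0$. ∎

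In particular,

$$
H^i(T_0)=H^i(T)=0\qquad\text{for even }i\ge4.\tag{4.4}
$$

We also need the first map of (4.1) for $T_0$. On the class $(2,l,2l+4)$ it is induced by $\mathcal E\subset L_4\cong\mathfrak{so}(10)$. Its Serre dual restricts invariant polynomials of degree $l$ on $\mathfrak{so}(10)$ to a fibre of $\mathcal E$.

This fibre is the orthogonal complement of the stabiliser of $\lambda$. It is spanned by the nilradical of the parabolic subalgebra and the Cartan element $z=(1,1,1,1,1)$. An invariant polynomial on it is determined by its value at $z$. The basic invariants have degrees $2,4,5,6,8$, and neither the quadratic one nor the Pfaffian vanishes at $z$. Hence

$$
\mathbb H^2(T_0)\to\mathcal D_{2l}(T_0)\ \text{ has rank 0 for }l=1,3,\text{ and rank 1 otherwise.}\tag{4.5}
$$

## 5. The action to all orders

### 5.1. Absence of obstructions

Appendix A shows that $H(\mathcal C,\delta)$ vanishes in dimensions greater than 4. In the dimensions $2n+4$, $n\ge1$, we therefore have $H(\mathcal N')=H(\mathcal N)$.

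For odd $i\ge1$, (3.3) and (4.4) give an injection $H^i(\mathcal N)\to H^{i+2}(\mathcal N)$. It raises $j$ by one and preserves $x$. By (b), repeating it eventually leads to a vanishing group. Thus

$$
H^i(\mathcal N)=0\qquad\text{for odd }i\ge1\text{ and dimension}>4.\tag{5.1}
$$

Suppose that (2.4) holds below order $\alpha'^n$. At order $\alpha'^n$ it reads

$$
s\Sigma_n+O_n=0,
$$

where $O_n$ is fixed by $g$ and the lower orders. The Jacobi identity gives $sO_n=0$, because the right-hand side of (2.4) is closed and central.

The ghost $\kappa$ enters the left-hand side of (2.4) only through $k\Sigma$, which equals the right-hand side. So $O_n$ is independent of $\kappa$. By (5.1) a solution $\Sigma_n$ exists, and by (a) it can be chosen covariant and $\kappa$-independent. Induction gives a solution to all orders.

The equations have real coefficients in a Majorana–Weyl basis. They are also invariant under charge conjugation, which sends each matrix $y$ to $-y^T$ and reverses the signs of $\eta$ and $\kappa$. This operation acts as $(-1)^j$.

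If the lower orders are real and even, averaging makes $\Sigma_n$ real and even too. For anti-hermitian matrices $\bar y=-y^T$. The action is then real on $\mathfrak u(N)$, and $R$ preserves $\mathfrak u(N)$ when $\lambda$ is real and $\eta$ takes values in $\mathfrak u(1)=i\mathbb R$.

### 5.2. The term of order α′²

Choose $\Sigma_1=0$. The action $I_2$ is then a first-order invariant of the linear supersymmetry. By refs. [1,2], or by the classification in ref. [8], it has the form (1.1) up to a field redefinition. Being a single trace, it has $M$ proportional to the symmetrised trace. It remains to show that the constant of proportionality is non-zero when $g\neq0$.

Suppose it is zero, and take $N=1$. After a redefinition $I_2=0$, so the $\eta$-transformation of order $\alpha'^2$ is a symmetry of the free action. At $A_a=0$, dimensional analysis shows that the variation of $\chi$ is a bilinear $B(\chi,\chi)$ with one derivative.

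This bilinear must solve the Dirac equation whenever $\chi$ does. For two plane waves with $p_1\cdot p_2\ne0$, the Dirac operator at momentum $p_1+p_2$ is invertible, so $B(\chi_1,\chi_2)=0$. Now scale $p_1$ to zero. The polarisations of $\chi_1$ span all spinors as the direction of $p_1$ varies, so $B(\eta,\chi)=0$ on shell.

Hence $R^2\chi$ has no term of order $\alpha'^2\eta^2$, which contradicts (1.2). Finally, $\Sigma_2$ may be scaled together with $g$, so any non-zero coefficient in (1.1) is obtained. This proves Theorem 1.

### 5.3. The free parameters

Two solutions that agree below order $\alpha'^n$ differ at that order by a cocycle. By (a), every class in $H^0(\mathcal N)$ has an admissible representative. An exact difference is $s\Xi$ with $\Xi$ covariant, and is removed by the redefinition that $\alpha'^n\Xi$ generates.

Thus $h_n=\dim H^0(\mathcal N)$ in dimension $2n+4$. By section 5.1, every choice extends to all orders.

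For even $i\ge0$, (3.3), (4.4) and (5.1) give

$$
0\to H^{i+3}(T_0)\to H^i(\mathcal N)\to H^{i+2}(\mathcal N)\to0.\tag{5.2}
$$

The iteration ends by (b). So $h_n=\dim H^3(T_0)+\dim H^5(T_0)$ at $\Delta=2n$.

Now use (4.1) and Lemma 3. The space $\mathcal D_{2n-4}(T_0)$ contributes $d_{2n-4}$, less the rank (4.5) at $l=n-2$. The classes $(3,2,6)$ and $(5,5,10)$ add one parameter each, at $n=3$ and $n=5$. This is (1.3).

Since $L_{m+1}=[L_1,L_m]$, the only scalars of dimension at most 4 in $T_0/D_\alpha T_0$ are $1$ and $F_{ab}F^{ab}$. Hence $d_0=d_4=1$ and $d_2=0$, which completes the proof of Theorem 2. The two additional parameters occur at the orders of the exceptional linear invariants $\delta\mathcal L_{20}$ and $\delta\mathcal L_{28}$ of ref. [8].

## 6. Linear versus non-linear supersymmetry

Let $\mathcal N_{\rm lin}$ be the complex at $\eta=0$. Its ghost algebra has zero differential. By (4.3), applied to $\lambda$, its scalars are

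$$
1,\quad\kappa v,\quad\kappa^5\lambda^2,\quad\kappa^9v,\quad\kappa^{10}.
$$

They have degrees $0,3,7,11,10$ and dimensions $0,0,4,8,10$. We compare $H^0(\mathcal N)$ with the part of $H^0(\mathcal N_{\rm lin})$ that has even $j$.

**Order $\alpha'^2$.** At $\Delta=4$ the groups $H^3(T),H^5(T),\dots$ vanish. The only candidate in (4.1) and Lemma 3 has $j=0$, and $\mathcal S_3$ contains no scalar.

Iterating (3.3) then bounds $\dim H^0(\mathcal N_{\rm lin})$ by the number of ghost scalars of odd degree and dimension 8, which is one. By section 5.2, this space is spanned by $\Sigma_2|_{\eta=0}$. Any linear solution is therefore matched at this order by a choice of $g$.

**Orders $\alpha'^n$ with $n=1,3,4,5$.** We first show that $\mathcal D_{2n-4}(T_0)\to\mathcal D_{2n-4}(T)$ is onto. Label a symmetrised product by the levels $m$ of its factors in $L_m$. The products outside $T_0$ are those containing level 3, an undifferentiated $\chi$.

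In dimension 4 the only such product is $(3,5)$, which contains no scalar. In dimension 6 there are four:

$$
(3,9),\qquad(3,3,6),\qquad(3,4,5),\qquad(3,3,3,3).
$$

The last contains no scalar. In the first two, the factor in $L_9$ or $L_6$ is a spinor derivative. In the third, the unique spinor in $L_4\otimes L_5$ is $D_\alpha(F_{ab}F^{ab})$. Integration by parts thus lowers the number of undifferentiated $\chi$'s until none is left.

By (4.1) and Lemma 3, $H^i(T_0)\to H^i(T)$ is now onto for odd $i\ge3$, apart from the class $(3,5,6)$. That class has odd $j$ and is excluded by charge conjugation.

There are no ghost scalars of odd degree in these dimensions, so every class of even degree in $\mathcal N_{\rm lin}$ lifts to $\mathcal N'_{\rm lin}$. Compare (3.3) at $\eta=0$ with (5.2), and use descending induction on even $i$. It follows that $H^0(\mathcal N)\to H^0(\mathcal N_{\rm lin})$ is onto for even $j$.

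We can therefore adjust a full solution, order by order, to agree with a given linear one through $\alpha'^5$. Exact differences lift as well, since a generator $\Xi$ at $\eta=0$ is also an element of $\mathcal N$.

**Order $\alpha'^6$.** Consider $j=4$. In $T_0$ the scalars of dimension 8 are the two symmetrised contractions of $F^4$. By (4.5) they obey one relation in $H^3(T_0)$, so $\dim H^0(\mathcal N)=1$ in this sector.

At $\eta=0$ there are no ghost scalars of dimension 16, so (5.1) holds there too. By (3.3), (4.1) and Lemma 3, $\mathcal D_8(T)$ injects into $H^0(\mathcal N_{\rm lin})$. Appendix B shows that its part with $j=4$ has dimension at least two.

Some linear invariant is therefore not the $\eta=0$ part of any cocycle of $\mathcal N$. This proves Theorem 3.

## 7. Conclusions and comments

The second supersymmetry found at order $\alpha'^2$ in ref. [1] persists to all orders for $U(N)$. Through order $\alpha'^4$ the theory is fixed by two constants, $g$ and the coefficient of the $\alpha'^3$ invariant. The near coincidence of the constraints from the two supersymmetries, noticed in ref. [1], is exact for charge-conjugation invariant single traces through order $\alpha'^5$. It ends at order $\alpha'^6$.

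All our identities hold for arbitrary non-commuting $X_a$. They therefore survive dimensional reduction, and give actions with thirty-two supersymmetries in every lower dimension, including the matrix model [12].

The result is classical and concerns formal power series. Each order is obtained from a finite linear system that always has a solution, but we have no closed form. We have not determined which values of the parameters describe the open string. Nor have we treated multiple traces, $\kappa$-symmetry, or the Lorentz boosts broken by a lower-dimensional brane.

## Appendix A: Cohomology of the ghosts

The complex $(\mathcal C,\delta)$ is the Koszul complex of the ten quadrics $\lambda\gamma_a\eta$ in 32 variables. We first find the dimension of their zero set.

- The locus $\lambda=0$ has dimension 16.
- For pure $\lambda\ne0$, the map $\eta\mapsto\lambda\gamma_a\eta$ has rank 5. This gives dimension $11+11=22$.
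- For $v\ne0$, the equation $u_a\gamma^a\lambda=0$ implies $u\wedge v=0$, and $u=v$ solves it. The rank is 9, which gives dimension $16+7=23$.

The ideal thus has depth 9. Its Koszul homology vanishes on terms with more than $10-9=1$ factors of $\kappa$.

Apply (4.3) to both $\lambda$ and $\eta$. A product of components $(m,l)$ and $(m',l')$ contains a scalar only for $l=l'=0$, $m=m'$. It contains a vector only for $l=l'=0$, $m=m'\pm1$, or for $l=l'=1$, $m=m'$.

With $J=(\lambda\gamma^a\eta)(\lambda\gamma_a\eta)$, the scalars with at most one $\kappa$ are therefore powers of $J$ times

$$
1,\qquad\kappa_a\,\lambda\gamma^a\lambda,\qquad\kappa_a\,\eta\gamma^a\eta,\qquad\kappa_a\,\lambda\gamma^a\eta.
$$

The first three are closed, and $\delta$ maps the fourth to $-J$. The scalar cohomology is spanned by the first three, which have dimensions 0, 0 and 4.

## Appendix B: The invariants at order α′⁶

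We write $\mathbf{16}=(00001)$, $\mathbf{126}=(00002)$, $\mathbf{144}=(10001)$ and $\mathbf{560}=(01001)$. The lowest levels are

$$
L_3=\mathbf{16},\quad L_4=\mathbf{45},\quad L_5=\mathbf{144},\quad L_6=\mathbf{320}+\mathbf{10}+\mathbf{126},\quad L_7=\mathbf{720}+\mathbf{16}+\overline{\mathbf{144}}+\mathbf{560}.
$$

The last two are spanned by $DF$ and $\{\chi,\chi\}$, and by $DD\chi$ and $[F,\chi]$. Their dimensions, 456 and 1440, are those required by the Poincaré series of $\mathcal S$.

In $\mathrm{Sym}^4L_{\ge3}$, let $C_0$ be the space of scalars of total level 16. Let $C_1$ be the space of spinors $\Phi^\alpha$ of level 15. We need the cokernel of $D_\alpha:C_1\to C_0$.

We use $\Lambda^2\mathbf{16}=\mathbf{120}$, $\Lambda^3\mathbf{16}=\overline{\mathbf{560}}$ and

$$
\begin{aligned}
\mathbf{16}\otimes\overline{\mathbf{16}}&=\mathbf1+\mathbf{45}+\mathbf{210},\\
\mathbf{16}\otimes\mathbf{120}&=\overline{\mathbf{16}}+\mathbf{144}+\overline{\mathbf{560}}+\mathbf{1200},\\
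\mathbf{16}\otimes\mathbf{144}&=\mathbf{45}+\mathbf{54}+\mathbf{210}+\mathbf{945}+\mathbf{1050},\\
\mathbf{16}\otimes\mathbf{560}&=\mathbf{120}+\mathbf{126}+\mathbf{320}+\mathbf{1728}+\mathbf{2970}+\mathbf{3696}',\\
\mathbf{45}\otimes\mathbf{120}&=\mathbf{10}+\mathbf{120}+\mathbf{126}+\overline{\mathbf{126}}+\mathbf{320}+\mathbf{1728}+\mathbf{2970},\\
\mathbf{45}\otimes\mathbf{144}&=\overline{\mathbf{16}}+2\cdot\mathbf{144}+\overline{\mathbf{560}}+\overline{\mathbf{720}}+\mathbf{1200}+\mathbf{3696},\\
\mathrm{Sym}^2\mathbf{45}&=\mathbf1+\mathbf{54}+\mathbf{210}+\mathbf{770},\\
\mathrm{Sym}^3\mathbf{45}&=2\cdot\mathbf{45}+\mathbf{210}+\mathbf{945}+\mathbf{1386}+\mathbf{5940}+\mathbf{7644}.
\end{aligned}
$$

In addition, $\Lambda^2\mathbf{144}$ contains the two independent three-forms $D^d\chi\gamma_{abc}D_d\chi$ and $D_{[a}\chi\gamma_bD_{c]}\chi$. The counts are:

| $C_0$ | number | $C_1$ | number |
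|---|---|---|---|
| (3,3,3,7) | 1 | (3,3,3,6) | 2 |
| (3,3,4,6) | 3 | (3,3,4,5) | 5 |
| (3,3,5,5) | at least 2 | (3,4,4,4) | 3 |
| (3,4,4,5) | 2 | | |
| (4,4,4,4) | 2 | | |

So $\dim C_0\ge10=\dim C_1$, and it suffices to find two independent elements of the kernel.

If $\Phi^{\alpha\beta}$ is symmetric and $\gamma$-traceless, then $D_\beta\Phi^{\alpha\beta}$ lies in the kernel. Let $\xi_{ab}$ be the $\gamma$-traceless two-form spinor that spans $\Lambda^3L_3$. With all products symmetrised, take

$$
\Phi_1=\gamma^{abcde}\,(\xi_{ab}\gamma_{cd}D_e\chi),\qquad\Phi_2=\gamma^{abcde}\,(\chi\gamma_{ab}{}^f\chi)F_{cd}F_{ef}.
$$

Only $D_\beta\Phi_1^{\alpha\beta}$ has a term with three undifferentiated $\chi$'s. Evaluate its remaining factor on an abelian plane wave with null momentum $p$ and polarisation along direction 1. Put $\hat p=p_a\gamma^a$ and $\sigma_i=p^a\xi_{ai}$, with $i=1,\dots,8$ transverse. Tracelessness gives $\hat p\gamma^i\sigma_i=0$. The term is proportional to

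$$
\hat p\,\gamma^{ijk}\gamma_1\gamma_{jk}\,\sigma_i=\hat p\Big(-42\,\sigma_1+18\,\gamma_1\sum_{i\ne1}\gamma^i\sigma_i\Big)=-60\,\hat p\,\sigma_1,
$$

which is non-zero for generic $\xi$.

In $D_\beta\Phi_2^{\alpha\beta}$ consider the term with two undifferentiated $\chi$'s. Take the component $123$ of $\chi\gamma_{abc}\chi$. Evaluate $D\chi$ on a plane wave with momentum $p$ and polarisation $u$, and set $F=e^3\wedge\bar p$, where $\bar p$ is the null vector conjugate to $p$. The result is proportional to

$$
\sum_{i=4}^8\gamma^{12}\gamma^{09}\gamma^i\gamma_iu=5\gamma^{12}\gamma^{09}u\ne0.
$$

The two kernel elements are therefore independent, and the cokernel has dimension at least two.
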